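# Boundary expressions for nef divisors on $\overline M_{0,n}$

Claude

*Autonomous unpublished manuscript*

## Introduction.

Gibney and Maclagan [G-M] placed the nef cone of $\overline M_{0,n}$ between three polyhedral cones:
$$\mathcal G\subseteq\mathcal L\subseteq\mathrm{Nef}(\overline M_{0,n})\subseteq\mathcal U .$$
A class lies in $\mathcal G$ if the effective sums of boundary divisors representing it have no common point. It lies in $\mathcal L$ if its restriction to every stratum is an effective sum of boundary divisors. The cone $\mathcal U$ is obtained by testing on the one-dimensional strata, as in [Fa] and [K-M]. Membership in $\mathcal G$ is the semiampleness criterion of [Fe 1], and membership in $\mathcal L$ is the nefness criterion of [Fe 2] and [F-M].

The four cones agree for $n\le6$ [G-M]. In characteristic $0$, Pixton [Pi] showed that the second inclusion is strict for $n=12$, and Alexeev [Al] has recently shown that the third is strict for large $n$. As far as I know, it has remained open whether the two lower bounds always agree. We prove that $\mathcal G\ne\mathcal L$ for every $n\ge12$. The cases $7\le n\le11$ are not decided here.

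In §1 we fix notation. In §2 we show that the two lower bounds can only agree if all four cones do. In §3 we give an explicit ample divisor in $\mathcal L$ whose boundary expressions all have a common component. Finally, in §4 we show that the minimum cuts of any network define a class in $\mathcal G$.

## 1. Boundary expressions and their restrictions to strata.

We work over an algebraically closed field of any characteristic, and divisor classes have real coefficients. Let $N$ be the set of marked points, with $n=|N|\ge4$.

A *split* is an unordered partition $I|I^c$ of $N$ into two sets of size at least $2$. Its boundary divisor is $\delta_I=\delta_{I^c}$. By [Ke], these divisors generate the Picard group, and the relations are generated by
$$\sum_{a,b\in I,\ c,d\notin I}\delta_I=\sum_{a,c\in I,\ b,d\notin I}\delta_I\qquad(a,b,c,d\text{ distinct}).\tag{1}$$
A *boundary expression* for a class $D$ is an equality $D=\sum c_I\delta_I$ with all $c_I\ge0$. The classes admitting one form a polyhedral cone $\mathcal B$. Thus $D\in\mathcal G$ means that every point of $\overline M_{0,n}$ lies outside the support of some boundary expression for $D$.

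We use the notation of symmetric functions and weightings from [Fe 1]. Let $s$ be a function on the subsets of $N$ with $s(I)=s(I^c)$ and $s(\emptyset)=0$. Put
$$D(s)=\sum_{\text{splits}}s(I)\,\delta_I-\sum_{i\in N}s(\{i\})\,\psi_i .$$
A *weighting* $w$ is a real function on the pairs of points of $N$. Write $c_w(I)$ for the total weight of the pairs separated by $I$. Since $\psi_i+\psi_j$ is the sum of the $\delta_I$ separating $i$ from $j$, we have
$$D(c_w)=0.\tag{2}$$

A partition $N=A\sqcup B\sqcup C\sqcup E$ into nonempty sets determines the class $F$ of a one-dimensional stratum, or *F-curve*. Writing $AB$ for $A\cup B$, one has [K-M]
$$D(s)\cdot F=s(AB)+s(AC)+s(BC)-s(A)-s(B)-s(C)-s(E).\tag{3}$$
The cone $\mathcal U$ consists of the classes for which all these numbers are non-negative.

A closed stratum is a product of spaces $\overline M_{0,P}$, one for each vertex of its dual tree. Here $P$ is the partition of $N$ given by the branches at that vertex. Every partition into at least four parts occurs. The restriction of $D=D(s)$ to the stratum is the exterior sum of the classes $D_P=D(s_P)$, where $s_P$ is the restriction of $s$ to unions of parts. Hence
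$$D\in\mathcal L\iff D_P\text{ has a boundary expression for every }P\text{ with at least four parts}.$$
Such a class is nef, as one sees by restricting to the smallest stratum containing a given irreducible curve. If $D\in\mathcal G$, then $D_P\in\mathcal G$ for every $P$, because an expression avoiding a point of a stratum can be restricted to that stratum.

We also need the class $\kappa=\sum\psi_i-\sum\delta_I$, which is ample [K-T]. It has degree $1$ on every F-curve and satisfies $\kappa_P=\kappa$. By (2),
$$\kappa=\sum_{\text{splits}}\Bigl(\frac{|I|(n-|I|)}{n-1}-1\Bigr)\delta_I .\tag{4}$$
All these coefficients are positive, so $\kappa$ lies in the interior of $\mathcal B$.

## 2. Common components of boundary expressions.

Two splits $I,J$ *cross* if the four sets $I\cap J$, $I\setminus J$, $J\setminus I$, $(I\cup J)^c$ are nonempty. These sets then define an F-curve $F_{I,J}$. The three splits occurring with a plus sign in (3) are $I$, $J$ and the symmetric difference $I\triangle J$.

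**Proposition 1.** *Let $\gamma$ be a linear form on the Picard group that is non-negative on every boundary divisor. Let $I,J$ be crossing splits with $\gamma(\delta_I)\ge1$ and $\gamma(\delta_J)\ge1$. Then every boundary expression $D=\sum c_K\delta_K$ satisfies*
$$c_{I\triangle J}\ \ge\ D\cdot F_{I,J}-\gamma(D).$$

*Proof.* Formula (3) gives $D\cdot F_{I,J}\le c_I+c_J+c_{I\triangle J}$. The assumptions on $\gamma$ give $c_I+c_J\le\gamma(D)$. ∎

**Theorem 2.** *Let $D\in\mathcal U\setminus\mathcal L$. There is a nonempty open interval of numbers $t>0$ for which $D+t\kappa$ is ample and lies in $\mathcal L\setminus\mathcal G$.*

*Proof.* For each partition $P$ with at least four parts, the numbers $t$ with $D_P+t\kappa\in\mathcal B$ form an interval $[t_P,\infty)$. Let $t_0$ be the largest of the $t_P$, and fix $P$ with $t_P=t_0$. We have $t_0>0$, since $D\notin\mathcal L$. The class $D+t_0\kappa$ lies in $\mathcal L$, so it is nef. Thus for $t>t_0$ the class $D+t\kappa$ is ample and lies in $\mathcal L$.

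On $\overline M_{0,P}$, the class $D_P+t_0\kappa$ lies on the boundary of $\mathcal B$. Choose a nonzero linear form $\gamma$ that vanishes on it and is non-negative on $\mathcal B$. There is a split $I$ with $\gamma(\delta_I)>0$. Choose $a,b\in I$ and $c,d\notin I$, and apply $\gamma$ to (1). This gives a split $J$ with $a,c\in J$ and $b,d\notin J$ for which $\gamma(\delta_J)>0$. The splits $I$ and $J$ cross, and after rescaling $\gamma$ we may apply Proposition 1.

The number
$$(D_P+t\kappa)\cdot F_{I,J}-\gamma(D_P+t\kappa)$$
is at least $t_0$ at $t=t_0$, because $D\in\mathcal U$. It therefore remains positive for $t$ slightly larger than $t_0$. For these $t$, every boundary expression for $D_P+t\kappa$ contains $\delta_{I\triangle J}$. So $D+t\kappa\notin\mathcal G$. ∎

**Corollary 3.** *For any $n$, one has $\mathcal G=\mathcal L$ if and only if $\mathcal G=\mathcal U$. The same equivalence holds for the $S_n$-invariant parts of these cones.*

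*Proof.* Apply Theorem 2, noting that $\kappa$ is $S_n$-invariant. ∎

*Remark.* Fedorchuk and Mellit deduced from Pixton's example that for some $n$ there is an $S_n$-invariant class in $\mathcal U\setminus\mathcal L$ ([F-M], §4). For that $n$, the two lower bounds differ even on $S_n$-invariant ample classes.

## 3. An example on $\overline M_{0,12}$.

Pixton's example is built on the biplane with $11$ points. We use the extension of this biplane to $12$ points, with a divisor that is symmetric under its full automorphism group.

Take a Hadamard matrix of order $12$ with rows $x_0,\dots,x_{11}$, regarded as functions $N\to\{\pm1\}$, with $x_0=1$. Orthogonality of the columns gives
$$\sum_{k=1}^{11}x_k(a)x_k(b)=-1\qquad(a\ne b).\tag{5}$$
The $22$ level sets of $x_1,\dots,x_{11}$ are called *hexads*. Orthogonality of the rows, and (5), give:

- **(H1)** two distinct hexads are complementary or meet in three points;
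- **(H2)** two points lie in exactly five hexads, and three points lie in exactly two.

By (5), for distinct $a,b,c,d$ we have $\sum_k(x_k(a)-x_k(d))(x_k(b)-x_k(c))=0$. This says that the two sides of (1) contain equally many hexad splits. So there is a linear form $\gamma$ with value $1$ on the $11$ hexad splits and value $0$ on the other boundary divisors. By (4), $\gamma(\kappa)=25$.

Call a set *near* if it is of one of the following kinds:

- a five-element subset of a hexad;
- the complement of such a set;
- a six-element set meeting a hexad in exactly five points.

Put $e(I)=3$ for hexads, $e(I)=1$ for near sets, and $e(I)=0$ otherwise. Then $e(I)=e(I^c)$. With $m(I)=\min(|I|,12-|I|)$, define
$$D=D(11m-10e).$$
Applying (2) with all weights equal to $1$, we get the boundary expression
$$D=\sum_{\text{splits}}\bigl(m(I)(m(I)-1)-10e(I)\bigr)\,\delta_I.\tag{6}$$
The hexads have coefficient $0$, so $\gamma(D)=0$.

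**Lemma 4.** *The classes $D(m)$ and $D(m-e)$ lie in $\mathcal U$. Hence so does $D=D(m)+10D(m-e)$. For crossing hexads $H,H'$ one has $D\cdot F_{H,H'}=6$.*

*Proof.* Let $F$ have parts $A,B,C,E$ of sizes $a\le b\le c\le d$. By (3),
$$D(m)\cdot F=\begin{cases}0&\text{if }d\ge6,\\ \min(2a,12-2d)&\text{if }d\le5.\end{cases}$$
We must show that $\varepsilon=D(e)\cdot F$ is at most this number.

a) *$d\ge7$.* The sets $AB,AC,BC$ have at most four elements, so $\varepsilon\le0$.

b) *$d=6$.* At most two of $AB,AC,BC$ have five elements, and the others have fewer. If one is near, then $e(E)=e(ABC)\ge1$. If two are near, they share four points and so lie in the same hexad. Then $e(E)=3$. In each case $\varepsilon\le0$.

c) *$d=5$.* We need $\varepsilon\le2$. Here $e(AB)=0$, so the bound is clear unless $AC$ or $BC$ is a hexad. We may then assume that $BC$ is a hexad and $a=1$, so that $e(E)=1$. If $b=1$, then $e(AC)=e(C)=1$. If $b=2$, the set $AC$ has exactly four points in the hexad $BC$, and $e(AC)=0$ by (H1). If $b=3$, the set $AC$ has four elements. In all three cases $\varepsilon=2$.

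d) *Sizes $(1,3,4,4)$.* Here $e(AB)=0$, and $AC,BC$ are not hexads. So $\varepsilon\le2$.

e) *Sizes $(2,2,4,4)$.* Here $e(AB)=0$, and by (H1) the sets $AC,BC$ are not both hexads. So $\varepsilon\le4$.

f) *Sizes $(2,3,3,4)$.* If $\varepsilon>4$, then $BC$ is a hexad $H$, and there are hexads $H_1\supset AB$ and $H_2\supset AC$. We have $H_1\cap H=B$ and $H_2\cap H=C$. So $H_1\cap H_2$ is a triple contained in $H^c$. It lies in three hexads, contrary to (H2).

g) *Sizes $(3,3,3,3)$.* We have $\varepsilon\le5$ unless two of the three unions are hexads, say $AB$ and $AC$. These two and their complements meet $BC$ in three points. Any other hexad meets $B$ and $C$ in equally many points, by (H1). So $BC$ is not near. It is not a hexad either, since $B$ already lies in the hexads $AB$ and $BE$. Thus $\varepsilon=6$, and $D\cdot F=66-60=6$. ∎

Here $\gamma(D(m))=30$, so $\gamma(D(m-e))=-3$. Thus $D(m-e)\in\mathcal U\setminus\mathcal L$, and Theorem 2 already shows that $\mathcal G\ne\mathcal L$ for $n=12$. To see that $D$ itself is an example we use one further result: *for $r\le8$, every class in the cone $\mathcal U$ of $\overline M_{0,r}$ has a boundary expression.* See [La] for $r\le7$ and [F-M] for $r=8$.

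**Proposition 5.** *The class $D$ lies in $\mathcal L$.*

*Proof.* By Lemma 4, the result just quoted and (6), it remains to treat partitions $P$ with $9$, $10$ or $11$ parts. The parts that are not singletons then have sizes
$$(2),\quad(3),\quad(2,2),\quad(3,2),\quad(2,2,2)\quad\text{or}\quad(4).$$
Call a weighting *admissible* if it is non-negative, vanishes on pairs inside a part, and has total weight $1$ at each point. Then $c_w\le m$, with equality on each part, and $e$ vanishes on each part. By (2), $D_P$ has a boundary expression as soon as $11c_w\le11m-10e$ on all unions of parts. For such unions $I$ we therefore need only
$$c_w(I)\le\tfrac{36}{11}\ \text{ for hexads},\qquad c_w(I)\le\tfrac{45}{11}\ \text{ for near 5-sets},\qquad c_w(I)\le\tfrac{56}{11}\ \text{ for near 6-sets}.\tag{7}$$
Unless stated otherwise, a weight between two sets is spread evenly over the pairs joining them.

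**A) Type $(2)$.** Five hexads contain the two-point part. By (H1) and (H2), the other ten points correspond to the pairs of these hexads, that is, to the edges of the complete graph $K_5$. Put weight $1/5$ between each edge and the two-point part, and weight $2/15$ between adjacent edges. This is admissible.

For each of the five hexads, $c_w=6/5+24/15=14/5$. A set of $k$ edges with vertex degrees $d_1,\dots,d_5$ has
$$c_w=\frac k5+\frac2{15}\sum_i d_i(4-d_i)\le\frac{k(95-8k)}{75}<4 .$$
So (7) holds.

**B) Types $(3)$, $(2,2)$, $(3,2)$, $(2,2,2)$.** We construct two admissible weightings: $u$, with $c_u\le11/3$ on all unions of parts, and $v$, with $c_v\le2$ on those hexads that are unions of parts. For $w=\frac34u+\frac14v$, the three quantities in (7) are then at most $13/4$, $4$ and $17/4$, which suffices.

*Construction of $u$.* If no part has three points, group the singleton parts in twos, so that $N$ is divided into six pairs. Put weight $1/10$ between points of different pairs. Then $c_u\le36/10$.

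If a part has three points, divide $N$ uniformly at random into four triples that are unions of parts. Put weight $1/9$ between points of different triples, and let $u$ be the average. A set that divides a triple separates two pairs inside it. So for $|I|\ne6$ the cut is at most $33/9$. For $|I|=6$ it is at most $32/9$, unless $I$ is the union of two of the triples, in which case it is $36/9$. The latter has probability $1/28$ in type $(3)$, and $1/7$ or $2/35$ in type $(3,2)$. Hence $c_u\le11/3$.

*Construction of $v$.* Let $h$ be the number of hexad splits whose sides are unions of parts.

If $h=0$, take $v=u$.

If $h=1$, list the six points of each side part by part, and join the $i$-th point to the $(i+3)$-rd with weight $1$. The cut is $0$.

If $h=2$, the two splits divide $N$ into triples $X_1,\dots,X_4$. Number them cyclically, so that the hexads are the sets $X_i\cup X_{i+1}$, and so that the three-point part, if there is one, is $X_1$. Each of $X_2,X_3,X_4$ contains a singleton part. Join it to the other two points of its triple with total weight $1/2$, $1$, $1/2$ respectively. The weights still missing in $X_1,\dots,X_4$ add up to $3,2,1,2$. Now put weight $3/2$ between $X_1$ and each of $X_2,X_4$, and weight $1/2$ between $X_3$ and each of $X_2,X_4$. Distribute these in proportion to the missing weights at the points. Both cuts equal $2$.

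If $h\ge3$, then by (H2) no part has three points, so at least two parts are pairs. Use the first pair to label the other points by the edges of $K_5$, as in A). The second pair is kept together by three of the five splits if its edges are adjacent, and by one otherwise. So $h=3$, and we may take the second pair to be $\{12,13\}$ and the splits to be those numbered $1,4,5$.

These three splits map $N$ to the cube $\{0,1\}^3$. The four vertices of one parity carry two points each: the first pair, $\{12,13\}$, $\{24,34\}$ and $\{25,35\}$. The other four carry one point each. At most three of the four pairs are parts, so we may choose coordinates in which $000$ carries a pair that is not a part. Put

- weight $1$ between the two points at $000$;
- weight $1/2$ on each of the six edges of the cube joining $\{100,010,001\}$ to $\{110,101,011\}$;
- weight $1/3$ between any two of $110,101,011,111$.

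This is admissible, and each coordinate cut equals $2\cdot\frac12+3\cdot\frac13=2$.

**C) Type $(4)$.** Let $Q$ be the four-point part. Let $u$ have weight $1/2$ between $Q$ and each other point, and weight $1/14$ between any two other points. On a set of $5$, $6$ or $7$ points outside $Q$, the cut $c_u$ equals $25/7$, $27/7$ or $4$. If $Q$ lies in no hexad, then $w=u$ satisfies (7).

Otherwise $Q$ lies in a unique hexad $H$. Match the two points of $H\setminus Q$ with two points of $Q$. Match the other two points of $Q$ with points of $H^c$, and the remaining four points among themselves. Let $v$ have weight $1$ on these six pairs, and put $w=\frac23u+\frac13v$. Then
$$c_w(H)=\tfrac{68}{21}<\tfrac{36}{11}.$$
A five-element set outside $Q$ has $c_w\le85/21<45/11$. A near five-element set containing $Q$ lies in $H$ and has $c_w=11/3$. A six-element union of parts has $c_w\le32/7<56/11$. This proves (7). ∎

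**Theorem 6.** *For every $n\ge12$ there is an ample divisor on $\overline M_{0,n}$ that lies in $\mathcal L$ and whose boundary expressions all have a common component. In particular $\mathcal G\ne\mathcal L$.*

*For $n=12$ one may take $5D+\kappa$. Each of its boundary expressions contains $\delta_{H\triangle H'}$ with coefficient at least $6$, for any two crossing hexads $H,H'$.*

*Proof.* By Proposition 5 the class $D$ is nef, so $5D+\kappa$ is ample and lies in $\mathcal L$. Its degree on $F_{H,H'}$ is $31$, and $\gamma(5D+\kappa)=25$. Proposition 1 gives the statement for $n=12$. It shows in the same way that every boundary expression for $D$ contains $\delta_{H\triangle H'}$.

For $n>12$, let $\pi:\overline M_{0,n}\to\overline M_{0,12}$ forget the extra points. For a partition $P'$ of the $n$ points, let $P$ consist of the nonempty traces of its parts on the original twelve. The class $(\pi^*D)_{P'}$ is the pull-back of $D_P$, or zero if $P$ has fewer than four parts. Boundary divisors pull back to sums of boundary divisors, so $\pi^*D\in\mathcal L$.

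Since $\pi_*\mathcal O=\mathcal O$, every effective $\mathbb Q$-divisor in the class $\pi^*D$ is the pull-back of one in the class $D$. If the former is supported on the boundary, so is the latter. Let $\delta_K$ be a component of $\pi^*\delta_{H\triangle H'}$. It follows that $\pi^*D$ lies outside the rational polyhedral cone spanned by the boundary divisors other than $\delta_K$. This cone is closed, so $\pi^*D+t\kappa$ also lies outside it for small rational $t>0$. An integral multiple of this class has the required properties. ∎

**Question.** *Is $\mathcal G=\mathcal L$ for $7\le n\le11$?*

By Corollary 3, an affirmative answer for a given $n$ would imply that every rational class in $\mathcal U$ is semiample for that $n$.

## 4. Divisors from minimum cuts.

We finish with a source of classes that do lie in the smaller cone. Let $\Gamma$ be a finite undirected graph with non-negative capacities on its edges, whose vertex set contains $N$. For $I\subset N$, let $s_\Gamma(I)$ be the least total capacity of a set of edges separating $I$ from $N\setminus I$. These functions are known as terminal cut functions, or as holographic entropy vectors [BNOSSW].

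A *multiflow* is a family of paths between points of $N$, with non-negative weights, such that the total weight passing through each edge is at most its capacity. We use the locking theorem of Karzanov and Lomonosov (see [F-K-S]): *if no three members of a family of subsets of $N$ cross pairwise, there is a multiflow in which, for every member $I$, the paths between $I$ and $N\setminus I$ have total weight $s_\Gamma(I)$.*

**Proposition 7.** *The class $D(s_\Gamma)$ lies in $\mathcal G$. In particular it is nef, and it is semiample if the capacities are rational.*

*Proof.* Fix a point of $\overline M_{0,n}$. No two of the splits whose divisors contain it cross. Apply the locking theorem to these splits together with the singletons, and let $w(i,j)$ be the total weight of the paths between $i$ and $j$. Then $c_w\le s_\Gamma$ everywhere, with equality on the chosen family. By (2),
$$D(s_\Gamma)=\sum_{\text{splits}}\bigl(s_\Gamma(I)-c_w(I)\bigr)\,\delta_I$$
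is a boundary expression avoiding the point. ∎

**Corollary 8.** *Every complete curve $C$ in $\overline M_{0,n}$, in any characteristic, gives an inequality valid for all $\Gamma$:*
$$\sum_{\text{splits}}(\delta_I\cdot C)\,s_\Gamma(I)\ \ge\ \sum_{i\in N}(\psi_i\cdot C)\,s_\Gamma(\{i\}).$$

*Remark.* For an F-curve this is the monogamy inequality of [H-H-M]. The inequalities defining $\mathcal G$ are instances of the laminar inequalities of Chen and Tan [C-T]. Theorem 6 shows that they do not all follow from those defining $\mathcal L$, which involve only the parts of a single partition and their unions.
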